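# A short proof of the detection threshold for anytime-valid tests of sparse anomalies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pérez-Ortiz, Castro and Stoepker showed that a mixture of likelihood ratios detects sparse anomalies among $K$ Gaussian streams at the same time as the oracle likelihood ratio, as $K\to\infty$. We give a short, self-contained proof for the same mixture. We round the true parameter to a *weaker* alternative on the grid. Monotonicity then removes the misspecification analysis, and one bound on a negative moment gives both the growth rate and the stopping time. We also correct two clauses of the original statements, and answer the authors' question about a test martingale computable in $O(K)$ operations per step.

## 1. Setting and statement

For $\theta=(\beta,T)\in(1/2,1]\times(0,\infty)$, put $\varepsilon=K^{-\beta}$ and $\delta=\sqrt{(2\ln K)/T}$. Under $P_\theta$ we observe
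$$X_{i,s}=\xi_{i,s}+\delta A_i,\qquad 1\le i\le K,\quad s=1,2,\dots,$$
where the variables $\xi_{i,s}\sim N(0,1)$ and $A_i\sim\mathrm{Bernoulli}(\varepsilon)$ are all independent. Under the null law $P_0$ we have $X_{i,s}=\xi_{i,s}$. Under either law the $K$ streams are independent and identically distributed. The likelihood ratio at time $t$ is
$$L_t(\theta)=\prod_{i=1}^K S_{i,t}(\theta),\qquad S_{i,t}(\theta)=1-\varepsilon+\varepsilon\exp\Big(\delta\sum_{s\le t}X_{i,s}-\frac{t\delta^2}{2}\Big).$$

A *test martingale* is a nonnegative $P_0$-martingale $W$ with mean one. For $\alpha\in(0,1]$, its test rejects at time
$$\tau(W)=\inf\{t\ge1: W_t\ge1/\alpha\}.$$
By Ville's inequality this test has level $\alpha$.

The adaptive martingale of [1] is defined as follows. Given $C>1$, put
$$m=\lceil\ln^2K\rceil,\qquad \ell=\lceil\ln C\rceil,\qquad \beta_j=\frac12+\frac{j}{2m},\qquad n_j=\lceil K^{1-\beta_j}\rceil,$$
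$$G=\{(\beta_j,e^{k/n_j}):1\le j\le m,\ 1\le k\le \ell n_j\},\qquad M_t=\frac1{|G|}\sum_{\theta\in G}L_t(\theta).$$
Note that $\ln|G|=O(\ln K)$.

Let $\theta^\star=(\beta^\star,T^\star)$ be the true parameter, with law $P^\star$, expectation $E^\star$ and oracle likelihood ratio $L^\star_t=L_t(\theta^\star)$. Define
$$t^\star=T^\star\rho(\beta^\star),\qquad 
\rho(\beta)=\begin{cases}\beta-\frac12,&\frac12<\beta<\frac34,\\[2pt] (1-\sqrt{1-\beta})^2,&\frac34\le\beta\le1.\end{cases}$$
The growth exponent will be
$$f(\beta,r)=\min_{1\le p\le2}g(p),\qquad\text{where } g(p)=1-p\beta+p(p-1)r .$$
All limits are as $K\to\infty$, with $\theta^\star$, $C$, $\alpha$ and the integer $t\ge1$ fixed.

**Theorem.** Let $1/2<\beta^\star<1$, $C>1$, $0<T^\star<C$ and $\alpha\in(0,1]$.

**(a)** If $t>t^\star$, then $f^\star:=f(\beta^\star,t/T^\star)>0$. For both $W=L^\star$ and $W=M$,
$$E^\star\ln W_t=K^{f^\star+o(1)}\to\infty,\qquad P^\star\{\tau(W)>t\}\le\exp(-K^{f^\star-o(1)})\to0 .$$

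**(b)** If $t<t^\star$, then $E^\star\ln L_t^\star\to0$, and $\limsup E^\star\ln W_t\le0$ for every sequence of test martingales $W$. Moreover $P^\star\{\tau(M)\le t\}\to0$. If $\alpha<1$, then also $P^\star\{\tau(L^\star)\le t\}\to0$.

**(c)** If $t<t^\star$, then $E^\star\ln M_t\to-\infty$. The test martingale $\widetilde M=1-1/K+M/K$ satisfies everything stated for $M$ in (a) and (b), and $E^\star\ln\widetilde M_t\to0$ for $t<t^\star$.

This covers the main result of [1], its Theorems 2.6 and 2.7, together with the oracle benchmarks, its Theorems 2.1 and 2.3. The oracle theorems also allow $\beta^\star=1$, which we treat in Section 5.

Two clauses of those theorems are false as printed, so we prove their correct forms. Every other clause is proved as stated.

1. Theorem 2.6 of [1] asserts that $E^\star\ln M_t\to0$ for $t<t^\star$, and Corollary 2.2 asserts this for every test martingale. The argument given there shows $\limsup\le0$, which is the intended impossibility statement and appears in (b). Part (c) gives the true limit, and a modification for which the printed statement holds.
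2. Theorem 2.3 of [1] asserts that $P^\star\{\tau(L^\star)\le t\}\to1$ for $t>t^\star$ even when $\beta^\star=1$. At that endpoint the limit is $1-1/e$.

## 2. Earlier work and what is new

The fixed-sample boundary $\rho$ is due to Ingster [2]. Adaptive fixed-sample tests attaining it were given by Ingster [3] and by Donoho and Jin [4]. Cai and Wu [5] derived the boundary from the exact exponent of the Hellinger distance, and Kotekal [6] recast their method in terms of large deviations. Ligo, Moustakides and Veeravalli [7] obtained error rates for the oracle test from Chernoff bounds.

The sequential theorem is due to Pérez-Ortiz, Castro and Stoepker [1], and theirs is the only proof I know. It analyses the log-likelihood ratio at a grid point polynomially close to the true signal strength. This takes a reflection of the Gaussian integrals, a Taylor expansion with exact leading constants, a six-case analysis of the quadratic term, and a separate variance estimate. It uses thirteen auxiliary statements and also quotes the fixed-sample detection theorems.

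The proof below uses three short lemmas and quotes no detection theorem. There are three simplifications.

- **Rounding in one direction.** A likelihood ratio designed for rarer and weaker anomalies does at least as well under the true law as under its own. There is no approximation error to estimate.
- **One moment.** A bound on $E^\star M_t^{-1/2}$ controls both $E^\star\ln M_t$ and the stopping time. No variance is needed.
- **One quadratic.** The function $g$ gives the bounds on both sides of the threshold. The estimates need no division of the parameter plane into regions.

The ingredients have precedents. Rounding is an instance of the least-favourable-distribution principle of Huber [8]; see [9] for a sequential use. The Hellinger exponent in Lemma 2(ii) is known from [5], and we prove the bound we need directly, by Cramér's choice of tilt. A variational formula like that in Lemma 1 appears for Poisson data in [10]. Negative moments are used for the correctly specified likelihood ratio in [1] and [7]. The bound $M_t\ge L_t(\theta)/|G|$ and the first step of Lemma 2(i) are as in [1].

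Besides the inequalities of Jensen, Markov and Cauchy–Schwarz, we use two textbook facts.

- Pinsker's inequality: if $L=dQ/dP$, then $E_P|L-1|\le\sqrt{2E_Q\ln L}$.
- If $Z$ is standard normal with density $\varphi$, then $\varphi(y)/(1+y)\le P\{Z\ge y\}\le\varphi(y)/y$ for $y>0$.

## 3. Three lemmas

By its definition, $f$ is continuous, nonincreasing in $\beta$ and nondecreasing in $r$.

**Lemma 1.** Let $1/2<\beta\le1$ and $r>0$. If $r<\rho(\beta)$, then $g(p)<0$ for some $p\in(1,2]$. If $r>\rho(\beta)$ and $\beta<1$, then $f(\beta,r)>0$.

*Proof.* Put $u=\sqrt{1-\beta}$. Then $g(1)=u^2$, and for $p>1$,
$$g(p)=p(p-1)\big(r-R(p)\big),\qquad R(p)=\frac1p-\frac{u^2}{p-1}.$$
The function $R$ increases up to $p=1/(1-u)$ and decreases afterwards. Its supremum on $(1,2]$ is therefore $R(2)=\beta-1/2$ if $u>1/2$, and $(1-u)^2$ otherwise. So this supremum is $\rho(\beta)$, and both claims follow. ∎

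Now fix $\theta$ and $t$, and look at one stream. Put
$$r=t/T,\qquad \mu=\sqrt{2r\ln K},\qquad Z=t^{-1/2}\sum_{s\le t}X_{1,s},\qquad U=\varepsilon e^{\mu Z-\mu^2/2}.$$
Then $S:=S_{1,t}(\theta)=1-\varepsilon+U$. Under $P_0$ the variable $Z$ is standard normal, so
$$E_0S=1,\qquad K\,E_0U^p=K^{g(p)}. \tag{1}$$
Define
$$h_t(\theta)=1-E_0\sqrt S=\tfrac12E_0(\sqrt S-1)^2 .$$

**Lemma 2.**

(i) For every $p\in(1,2]$, we have $\ 0\le E_\theta\ln L_t(\theta)\le \dfrac{K^{g(p)}}{p-1}$.

(ii) If $K^r\ge2$, then $\ Kh_t(\theta)\ge \dfrac{K^{f(\beta,r)}}{101(1+2\mu)}$.

*Proof.* (i) The quantity is a Kullback–Leibler divergence, so it is nonnegative. It equals
$$K\,E_0[S\ln S]=K(1-\varepsilon)E_0\ln S+K\,E_0[U\ln S]. \tag{2}$$
The first term is at most $0$ by Jensen's inequality. Since $0<p-1\le1$,
$$(p-1)\ln S\le\ln\big((1+U)^{p-1}\big)\le\ln(1+U^{p-1})\le U^{p-1}.$$
Insert this in the second term and use (1).

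(ii) Let $p$ minimise $g$ on $[1,2]$, and put $a=g'(p)=(2p-1)r-\beta$. If $a>0$ then $p=1$, and if $a<0$ then $p=2$. Hence
$$\min(a,2a)=pa .$$
On the event $\{Z\ge p\mu\}$ we have $U\ge K^a\ge K^r\varepsilon\ge2\varepsilon$, and so $S\ge1+K^a/2$. For $x>0$,
$$\big(\sqrt{1+x/2}-1\big)^2=\frac{x^2/4}{(\sqrt{1+x/2}+1)^2}\ge\frac{x^2}{16+4x}\ge\frac{\min(x,x^2)}{20}.$$
Taking $x=K^a$ gives
$$h_t(\theta)\ge\frac{K^{pa}}{40}\,P_0\{Z\ge p\mu\}\ge\frac{K^{pa-p^2r}}{40\sqrt{2\pi}\,(1+2\mu)}.$$
Finally, $1+pa-p^2r=g(p)=f(\beta,r)$ and $40\sqrt{2\pi}<101$. ∎

**Lemma 3 (rounding).** If $\beta\ge\beta^\star$ and $T\ge T^\star$, then $E^\star S^{-1/2}\le1-h_t(\theta)$. Consequently,
$$E^\star L_t(\theta)^{-1/2}\le e^{-Kh_t(\theta)}.$$

*Proof.* Let $\varepsilon^\star$ and $\mu^\star$ be the values of $\varepsilon$ and $\mu$ at $\theta^\star$. By assumption $\varepsilon\le\varepsilon^\star$ and $\mu\le\mu^\star$. Take independent $\xi\sim N(0,1)$ and $V\sim\mathrm{Uniform}[0,1]$. Then
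$$\xi+\mu\mathbf 1\{V\le\varepsilon\}\le\xi+\mu^\star\mathbf 1\{V\le\varepsilon^\star\}.$$
The two sides have the laws of $Z$ under $P_\theta$ and $P^\star$, respectively. Since $S^{-1/2}$ is a decreasing function of $Z$,
$$E^\star S^{-1/2}\le E_\theta S^{-1/2}=E_0S^{1/2}=1-h_t(\theta).$$
Multiply over the $K$ independent streams. ∎

## 4. Proof of the theorem

For any test martingale $W$ we have $E^\star[W_t/L_t^\star]=E_0W_t=1$. Jensen's inequality therefore gives
$$E^\star\ln W_t\le E^\star\ln L^\star_t. \tag{3}$$

### Part (a)

Lemma 1 gives $f^\star>0$. Take the smallest $\beta_j\ge\beta^\star$, and then the smallest $e^{k/n_j}\ge T^\star$ with $k\ge1$. This defines a point $\theta_K\in G$, because $\beta_m=1$ and $e^\ell\ge C>T^\star$.

Since $\beta_j\to\beta^\star<1$, we have $n_j\to\infty$. Thus $\theta_K\to(\beta^\star,\max(T^\star,1))$. The value of $f(\beta,t/T)$ at this limit is $f^\star$. This is immediate if $T^\star\ge1$. If $T^\star<1$, it holds because $f(\beta,r)=g(1)=1-\beta$ for all $r\ge1$.

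By continuity of $f$ and Lemma 2(ii), $Kh_t(\theta_K)\ge K^{f^\star-o(1)}$. Since $M_t\ge L_t(\theta_K)/|G|$, Lemma 3 yields
$$E^\star M_t^{-1/2}\le|G|^{1/2}e^{-Kh_t(\theta_K)}\le\exp(-K^{f^\star-o(1)}). \tag{4}$$
The same final bound holds for $L^\star_t$, by Lemmas 2(ii) and 3 with $\theta=\theta^\star$.

For $W=M$ or $W=L^\star$, the inequalities of Jensen and Markov now give
$$E^\star\ln W_t\ge-2\ln E^\star W_t^{-1/2}\ge K^{f^\star-o(1)},$$
$$P^\star\{\tau(W)>t\}\le P^\star\{W_t<1/\alpha\}\le\alpha^{-1/2}E^\star W_t^{-1/2}\le\exp(-K^{f^\star-o(1)}).$$
The matching bound $E^\star\ln W_t\le K^{f^\star+o(1)}$ follows from (3) and Lemma 2(i), since $\inf_{1<p\le2}g(p)=f^\star$ at the true parameter.

### Part (b)

Lemmas 1 and 2(i) give $E^\star\ln L_s^\star\to0$ for each $s\le t$. With (3), this proves the claims about expected logarithms. Pinsker's inequality gives
$$E_0|L_s^\star-1|\to0\qquad(s\le t). \tag{5}$$
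Hence, for any test martingale $W$,
$$P^\star\{\tau(W)\le t\}\le P_0\{\tau(W)\le t\}+o(1)\le\sum_{s\le t}P_0\{W_s\ge1/\alpha\}+o(1). \tag{6}$$
For $W=L^\star$ and $\alpha<1$, the right side tends to $0$ by (5). For $W=M$ it suffices to show that, for each fixed $s\ge1$,
$$E_0\sqrt{M_s}\to0. \tag{7}$$

The reason for (7) is that almost all of $G$ lies near $\beta=1/2$, where the alternatives are detectable from the first observation. Put $r_0=e^{-\ell}$ and $b=(1+r_0)/2<3/4$. Then $\rho(b)=r_0/2$, so $f_0:=f(b,r_0)>0$ by Lemma 1.

Every grid point satisfies $r_0\le s/T\le s$. By Lemma 2(ii) and the monotonicity of $f$, uniformly over grid points with $\beta\le b$,
$$E_0\sqrt{L_s(\theta)}=(1-h_s(\theta))^K\le\exp(-K^{f_0-o(1)}).$$
The grid points with $\beta>b$ form a fraction
$$w\le m\lceil K^{1-b}\rceil/n_1=K^{1/2-b+o(1)}\to0$$
of $G$, and their contribution to $M_s$ has $P_0$-mean $w$. By subadditivity and concavity of the square root,
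$$E_0\sqrt{M_s}\le\sqrt w+|G|\exp(-K^{f_0-o(1)})\to0 .$$

### Part (c)

Let $t<t^\star$. Use $\sqrt{x}\le1+\sqrt{|x-1|}$, Cauchy–Schwarz, (5) and (7) to get
$$E^\star\sqrt{M_t/L_t^\star}=E_0\sqrt{M_tL_t^\star}\le E_0\sqrt{M_t}+\sqrt{E_0|L_t^\star-1|}\to0 .$$
By Jensen's inequality,
$$E^\star\ln M_t\le E^\star\ln L_t^\star+2\ln E^\star\sqrt{M_t/L_t^\star}\to-\infty.$$

Now consider $\widetilde M$. Since $\widetilde M\ge M/K$, the final bound in (4) holds for it, and hence so does (a). Since $\tau(\widetilde M)\ge\tau(M)$, part (b) holds too. Finally, $\ln\widetilde M_t\ge\ln(1-1/K)$, which together with (b) gives $E^\star\ln\widetilde M_t\to0$ for $t<t^\star$. ∎

## 5. The oracle at $\beta^\star=1$

Here $t^\star=T^\star$. For $t<t^\star$, the proof of (b) applies unchanged, since it did not use $\beta^\star<1$.

**Proposition.** If $\beta^\star=1$, $t>T^\star$ and $0<\alpha<1$, then $E^\star\ln L_t^\star\to\infty$ and $P^\star\{\tau(L^\star)\le t\}\to1-1/e$.

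*Proof.* Take $\theta=\theta^\star$, so that $\varepsilon=1/K$ and $r>1$. In (2), use $S\ge1-\varepsilon$ in the first term and $S\ge U$ in the second. This gives
$$E^\star\ln L^\star_t\ge K(1-\varepsilon)\ln(1-\varepsilon)+K\varepsilon\Big(\ln\varepsilon+\frac{\mu^2}2\Big)\ge-1+(r-1)\ln K\to\infty .$$

For the stopping time, condition on $(A_i)_{i\le K}$. Write $U_i$ and $Z_i$ for the versions of $U$ and $Z$ in stream $i$. With probability tending to $1-1/e$, some $A_i$ equals $1$. In that case $L_t^\star\ge(1-1/K)^{K-1}U_i\ge U_i/e$, and $\ln U_i$ is normal with mean $(r-1)\ln K$ and variance $2r\ln K$. The conditional probability of stopping by time $t$ therefore tends to $1$.

Otherwise the data have law $P_0$. It remains to show that $P_0\{L_s^\star\ge1/\alpha\}\to0$ for each fixed $s$. With $U_i$ and $Z_i$ now taken at time $s$,
$$\ln L_s^\star\le\sum_iU_i-1,\qquad U_i\le e^{Z_i^2/2}/K.$$
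Fix $\eta>0$. The Gaussian tail bound gives $P_0\{\max_iU_i>\eta\}=O(1/\sqrt{\ln K})$. The sum $\sum_iU_i\mathbf 1\{U_i\le\eta\}$ has mean at most $1$ and variance at most $\eta$. Chebyshev's inequality gives
$$\limsup P_0\{L_s^\star\ge1/\alpha\}\le\eta/\ln^2\alpha.$$
Let $\eta\downarrow0$. ∎

## 6. A test martingale with linear cost

Computing $M_t$ takes $K^{3/2}$ operations per step, up to logarithmic factors. Section 4 of [1] asks whether the threshold can be attained with $O(K)$ operations. Our proof of (a) needs no rate for the convergence of the rounded parameter, so a much coarser grid suffices. It also tolerates the loss of a polylogarithmic factor in the number of streams.

Put $q=\lceil\ln K\rceil$ and
$$H=\Big\{\Big(\frac12+\frac j{2q},\ \frac kq\Big):1\le j\le q,\ 1\le k\le q^2\Big\}.$$
Assign to the $q^3$ points $\theta\in H$ fixed disjoint sets $B_\theta$ of $n=\lfloor K/q^3\rfloor$ streams each. Define
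$$N_t=1-\frac1K+\frac1{Kq^3}\sum_{\theta\in H}\ \prod_{i\in B_\theta}S_{i,t}(\theta).$$
This is a convex combination of test martingales, so it is a test martingale. It needs no upper bound $C$. Each stream enters at most one factor, so an update takes $O(K)$ arithmetic operations and evaluations of the exponential.

**Corollary.** Let $1/2<\beta^\star<1$, $T^\star>0$ and $0<\alpha<1$. If $t>t^\star$, then the conclusions of (a) hold for $W=N$. If $t<t^\star$, then $E^\star\ln N_t\to0$ and $P^\star\{\tau(N)\le t\}\to0$.

*Proof.* Let $t>t^\star$. For large $K$, round both coordinates of $\theta^\star$ up to a point $\theta_K\in H$. Then $\theta_K\to\theta^\star$. Since $n=K^{1-o(1)}$, Lemmas 2(ii) and 3 give
$$E^\star N_t^{-1/2}\le(Kq^3)^{1/2}e^{-nh_t(\theta_K)}\le\exp(-K^{f^\star-o(1)}).$$
Conclude as after (4).

Let $t<t^\star$. By (3) and (b),
$$\ln(1-1/K)\le E^\star\ln N_t\le E^\star\ln L_t^\star\to0.$$
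Also $E_0|N_s-1|\le2/K$ for every $s$, so (6) gives $P^\star\{\tau(N)\le t\}\to0$. ∎

This answers the question over the whole range of the adaptive theorem of [1]. The statement is asymptotic, and we make no claim about the power of $N$ at moderate $K$.
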